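\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\proof}{\noindent{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\osc}{\mathfrak{osc}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}\newcommand{\ul}{{\underline\lambda}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
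\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Lie Groups with Biinvariant Metric --\\ Parallel Spinors and the Nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baum and Kath determined the curvature, holonomy and parallel spinors of the
simply connected Lie groups with a biinvariant metric of index at most two or
of dimension at most six. We give a short, self-contained proof of their
result. It rests on a fact valid in every signature: a parallel spinor is
annihilated by the orthogonal complement of the nilradical. This also yields
their theorems on series of higher signature and turns one of their lower
bounds into an equality.
\end{abstract}
\tableofcontents

\section{Introduction}

We consider two questions about simply connected Lie groups with a biinvariant
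metric of signature $(p,q)$, where $p\le q$ and $n=p+q$.
\begin{enumerate}
\item How many parallel spinors does such a group have?
\item Which groups occur for $p\le2$ or $n\le6$, and what are their curvature
and holonomy?
\end{enumerate}
The main result of Baum and Kath \cite{BK}, summarized in their Tables 1--6,
answers both questions in the range $p\le 2$ or $n\le6$. They present the
groups as double extensions, using the structure theorem of Medina and Revoy
\cite{MR}. Then they write the generators of the spin holonomy in a matrix
model of the Clifford algebra and find their common kernel family by family.
The Lorentzian classification is due to Medina \cite{M}. The classification
for index two is quoted in \cite{BK} without proof. Kath and Olbrich proved it
in \cite{KO}, by describing twofold extensions through a cohomology set. For
other classification results see the survey \cite{O} and, in low dimensions,
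\cite{BR}.

We answer the first question without classifying anything. Let $\fn$ be the
nilradical of the Lie algebra and $r$ its codimension. Theorem \ref{Tnil} says
that
\[ \fn^\perp\cdot\psi=0\qquad\mbox{for every parallel spinor }\psi .\]
In the range above this necessary condition is also sufficient, except on one
five-dimensional indecomposable group. So an indecomposable group has no
parallel spinors if it is simple, three in the exceptional case, and
$2^{[n/2]-r}$ otherwise. To our knowledge Theorem \ref{Tnil} is new. Its proof
joins two classical ideas: the computation behind the identity
$\Ric(x)\cdot\psi=0$, and the conjugation of eigenvalues used in the proof of
Cartan's solvability criterion.

For the second question we follow \cite[Section 2]{KO} in showing first that
the derived algebra of a solvable example is abelian modulo the centre. After
that we work with the invariant 3-form, as in \cite{DPU}, and one change of
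basis replaces the cohomological classification. We use only textbook Lie
theory and spin geometry. No result of the papers just mentioned is assumed.

We treat the following classes; the numbers in \cite{BK} refer to its arXiv
version.
\begin{enumerate}
\item Double extensions by simple groups, including cotangent bundles
(Theorem \ref{Tsimple}; Theorems 3.1, 4.1 and 4.2 of \cite{BK}). The lower
bound in Theorem 4.1 of \cite{BK} is shown to be an equality.
\item Double extensions of abelian groups by $\RR$ (Theorem \ref{Tone};
Theorem 5.1 of \cite{BK}).
\item All groups with $p\le2$ or $n\le6$ (Theorem \ref{Tmain}; Tables 1--6 of
\cite{BK}). This is the main theorem. Of the two preceding items it needs only
the simplest cases.
\item Solvable groups with a maximal isotropic central subspace (Theorem
\ref{Tmax}; Theorem 9.1 of \cite{BK}).
\end{enumerate}

\section{Lie groups with biinvariant metric}

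Let $\fd$ be a {\em metric Lie algebra}, that is, a real Lie algebra with an
invariant non-degenerate symmetric bilinear form. Let $D$ be its simply
connected group. We write $(p,q)$ for the signature, with $p$ negative
directions, and $n=p+q$. Isomorphisms are required to be isometric, and
``isotropic'' means totally isotropic. The algebra is {\em indecomposable} if
it is not an orthogonal sum of two non-zero ideals.

We write $\fd'=[\fd,\fd]$, and we denote the centre by $\fz$, the Killing form
by $B$ and the nilradical (the largest nilpotent ideal) by $\fn$. Put
\[ r=\dim\fd/\fn=\dim\fn^\perp,\qquad \omega(x,y,z)=\la[x,y],z\ra .\]
Then $\omega$ is a 3-form which determines the bracket, and its kernel is
$\fz=(\fd')^\perp$. A non-null central vector spans a direct summand. Hence
$\fz$ is isotropic if $\fd$ is indecomposable and $n\ge2$. If $\fri$ is an
ideal, so is $\fri^\perp$. If moreover $\fri$ is isotropic, then
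$\fri^\perp/\fri$ is a metric Lie algebra on which $\fd$ acts by antisymmetric
maps.

The Levi-Civita connection of $D$ is $\nabla_xy=\frac12[x,y]$, so that
\begin{equation}\label{Egeo}
R(x,y)=-\tfrac14\ad[x,y],\qquad \Ric=-\tfrac14B,\qquad \hol(D)=\ad\fd' .
\end{equation}
Since $B(\fn,\fd)=0$, the Ricci endomorphism kills $\fn$ and takes values in
$\fn^\perp$. Thus, if $\fn^\perp$ is isotropic, then $\Ric^2=0$ and the scalar
curvature vanishes. This applies to every solvable $\fd$. Indeed, by Lie's
theorem $\fn$ then consists of all $\ad$-nilpotent elements and contains
$\fd'$, whence $\fn^\perp\subset\fz\subset\fn$.

\begin{lm}\label{Lnil}
A nilpotent metric Lie algebra with $p\le1$ or $n\le4$ is abelian.
\end{lm}
\proof Otherwise it has a non-abelian indecomposable summand $\fg$. The centre
of $\fg$ is isotropic and has dimension $\dim\fg/\fg'\ge2$, since a
non-abelian nilpotent algebra needs two generators. It has codimension at
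least $3$, being the kernel of a non-zero 3-form. So $p\ge2$ and $n\ge5$. \qed

\section{Spin holonomy and the nilradical}

Let $\Delta=\Delta(\fd)$ be an irreducible complex module for the Clifford
algebra with relations $xy+yx=-2\la x,y\ra$. Its dimension is $2^{[n/2]}$. For
dual bases $(e_i)$, $(e^i)$ of $\fd$, the spin lift of $\ad x$ is
\[ \sigma(x)=\frac14\sum_{j,k}\omega(x,e_j,e_k)\,e^je^k .\]
The map $\sigma$ is a representation of $\fd$, and
\begin{equation}\label{Ecomm}
\sigma(x)\,y-y\,\sigma(x)=[x,y].
\end{equation}
By (\ref{Egeo}) and the holonomy principle, the space of parallel spinors on
$D$ is
\[ \cP=\{\psi\in\Delta\mid\sigma(\fd')\psi=0\}. \]
It does not change if the metric is replaced by its negative.

For a subspace $I$ put $\Delta^I=\{\psi\mid I\cdot\psi=0\}$. If $I$ is not
isotropic, then $\Delta^I=0$, because non-null vectors act invertibly. If $I$
is isotropic, then
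\begin{equation}\label{Enull}
\Delta^I\cong\Delta(I^\perp/I),\qquad \dim\Delta^I=2^{[n/2]-\dim I}.
\end{equation}
To see this, let $\alpha\ne0$ be null and $\la\alpha,\beta\ra=1$. The
relations $\alpha^2=0$ and $\alpha\beta+\beta\alpha=-2$ show that the kernel
of $\alpha$ on $\Delta$ equals its image. This kernel is therefore a Clifford
module for $\alpha^\perp/\RR\alpha$ of half the dimension, and hence
irreducible. Now (\ref{Enull}) follows by induction.

\begin{lm}\label{Lred}
If $\fri$ is an isotropic ideal, then $\cP\cap\Delta^\fri$ is isomorphic to
the space of $\fd'$-invariant spinors in $\Delta(\fri^\perp/\fri)$.
\end{lm}
\proof By (\ref{Ecomm}), $\sigma(x)$ preserves $\Delta^\fri$. Let
$\bar\sigma(x)$ be the spin lift of the action of $x$ on $\fri^\perp/\fri$. On
$\Delta^\fri$ both operators satisfy (\ref{Ecomm}) for $y\in\fri^\perp$. By
Schur's lemma they differ by a scalar. Taking commutators, we get
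$\sigma=\bar\sigma$ on $\fd'$. \qed

\begin{lm}\label{Lid}
Let $T$ be an antisymmetric derivation of $\fd$, and define $v_T\in\fd$ by
$\la v_T,z\ra=\tr(T\circ\ad z)$. Then in the Clifford algebra
\[ \sum_i e^i\,\sigma(Te_i)=-\tfrac12\,v_T .\]
\end{lm}
\proof The left side is $\frac14\sum\omega(Te_i,e_j,e_k)\,e^ie^je^k$. Insert
\[ e^ie^je^k=e^i\wedge e^j\wedge e^k-\la e^i,e^j\ra e^k
   +\la e^i,e^k\ra e^j-\la e^j,e^k\ra e^i .\]
The part of degree three is a multiple of the 3-form
$\omega(Tx,y,z)+\omega(x,Ty,z)+\omega(x,y,Tz)$. It vanishes because $T$ is an
antisymmetric derivation. The part of degree one is
$-\frac12\sum\omega(Te_i,e^i,e_k)\,e^k$, and
$\sum_i\omega(Te_i,e^i,z)=\sum_i\la[z,Te_i],e^i\ra=\tr(T\circ\ad z)$. \qed

For $T=\ad x$ the lemma gives the familiar condition $\Ric(x)\cdot\cP=0$. We
obtain more by applying it to derivations which need not be inner.

\begin{theo}\label{Tnil}
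For every metric Lie algebra, $\fn^\perp\cdot\cP=0$. Hence $\cP=0$ if
$\fn^\perp$ is not isotropic. Otherwise $\cP$ is isomorphic to the space of
$\fd'$-invariant spinors in $\Delta(\fn/\fn^\perp)$.
\end{theo}
\proof Let $\fq=\{x\in\fd\mid x\cdot\cP=0\}$. Since $\fd'$ is an ideal, $\cP$
is invariant under $\sigma(\fd)$. By (\ref{Ecomm}), $\fq$ is then an ideal.

Take $z\in\fq^\perp$, and decompose $\fd_\CC$ into the generalized eigenspaces
$\fd_\mu$ of $\ad z$. Let $T$ be multiplication by $\bar\mu$ on $\fd_\mu$. We
have $[\fd_\mu,\fd_\nu]\subset\fd_{\mu+\nu}$, $\overline{\fd_\mu}=\fd_{\bar\mu}$,
and $\fd_\mu\perp\fd_\nu$ unless $\mu+\nu=0$. So $T$ is a real antisymmetric
derivation. Its image lies in that of $\ad z$, hence in $\fd'$. Therefore each
$\sigma(Te_i)$ kills $\cP$, and Lemma \ref{Lid} gives $v_T\in\fq$. It follows
that
\[ 0=\la v_T,z\ra=\sum_\mu|\mu|^2\dim\fd_\mu ,\]
so $\ad z$ is nilpotent. By Engel's theorem the ideal $\fq^\perp$ is
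nilpotent. Thus $\fq^\perp\subset\fn$, that is, $\fn^\perp\subset\fq$. The
last assertion is Lemma \ref{Lred} for $\fri=\fn^\perp$. \qed

\begin{co}\label{Ccount}
If $\fn^\perp$ is isotropic and $\omega(\fd',\fn,\fn)=0$, then
\begin{equation}\label{Ecount}
\dim\cP=2^{[n/2]-r}.
\end{equation}
In particular, (\ref{Ecount}) holds for every solvable, non-nilpotent $\fd$
with $p\le2$ or $n\le6$.
\end{co}
\proof The condition on $\omega$ says that $\fd'$ acts trivially on
$\fn/\fn^\perp$, so (\ref{Enull}) gives (\ref{Ecount}). In the special case
$r\ge1$, and the nilpotent algebra $\fn/\fn^\perp$ has signature $(p-r,q-r)$.
By Lemma \ref{Lnil} it is abelian. Hence $\omega(\fn,\fn,\fn)=0$, while
$\fd'\subset\fn$. \qed

\section{Double extensions by simple Lie groups}

Let a Lie algebra $\fh$ act on a metric Lie algebra $\fg$ by antisymmetric
derivations $\pi(H)$. The {\em double extension} \cite{MR} is the space
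$\fd=\fh^*\oplus\fg\oplus\fh$ with the following structure. The subalgebra
$\fh$ acts on $\fh^*$ by the coadjoint representation and on $\fg$ by $\pi$.
Furthermore,
\[ [\fh^*,\fh^*\oplus\fg]=0,\qquad
   [x,x']=[x,x']_\fg+\la\pi(\cdot)x,x'\ra\quad(x,x'\in\fg).\]
The metric is the sum of the metric of $\fg$, the pairing of $\fh$ with
$\fh^*$, and an arbitrary invariant symmetric form on $\fh$. For $\fg=0$ and
the form $cB_\fh$ we obtain the cotangent algebra, denoted $T^*\fh_c$.

\begin{theo}\label{Tsimple}
\begin{enumerate}
\item For any double extension, $\cP$ contains a copy of the space of spinors
in $\Delta(\fg)$ invariant under
$\ad_\fg\big([\fg,\fg]_\fg+\pi(\fh)\fg\big)+\pi([\fh,\fh])$.
\item If $\fg$ is abelian and $\fh$ is simple, then $\cP$ is isomorphic to the
space of $\pi(\fh)$-invariant spinors in $\Delta(\fg)$. Moreover
$\Ric^2=0\ne\Ric$, the Killing form vanishes on $(\fh^*\oplus\fg)\times\fd$,
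and $B=\tr(\pi(\cdot)\pi(\cdot))+2B_\fh$ on $\fh$.
\item For $T^*\fh_c$ with $\fh$ simple, $\dim\cP=1$ and $\hol(D)\cong\fd$.
\end{enumerate}
\end{theo}
\proof The algebra displayed in 1.\ is the image of $\fd'$ in $\fso(\fg)$, so
1.\ is Lemma \ref{Lred} for $\fri=\fh^*$. In 2.\ we have $\fn=\fh^*\oplus\fg$
and $\fn^\perp=\fh^*$, and Theorem \ref{Tnil} applies. The formula for $B$ is
the sum of the traces on $\fh^*$, $\fg$ and $\fh$. Since $\fd$ is not
solvable, $B\ne0$ by Cartan's criterion. In 3.\ we have $\Delta(\fg)=\CC$,
$\fd'=\fd$ and $\fz=0$. \qed

\section{Double extensions by 1-dimensional Lie groups}

Let $\fa$ be an abelian metric Lie algebra of dimension $s$, and let
$0\ne A\in\fso(\fa)$. We write $\fd_A=\RR\alpha\oplus\fa\oplus\RR H$ for the
double extension by $\RR$. Here $\alpha$ and $H$ are null,
$\la\alpha,H\ra=1$, and the non-zero brackets are
\[ [H,x]=Ax,\qquad [x,x']=\la Ax,x'\ra\,\alpha\qquad(x,x'\in\fa).\]
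This algebra is solvable, with centre $\RR\alpha\oplus\ker A$. From now on we
identify vectors with linear forms by means of the metric. Then
$\omega=\alpha\wedge\la A\,\cdot\,,\cdot\,\ra$.

\begin{theo}\label{Tone}
The algebra $\fd_A$ is indecomposable if and only if $\ker A$ is isotropic.
Its holonomy algebra is abelian of dimension $\rho=\dim A^2\fa$, so it is flat
if and only if $A^2=0$. The only possibly non-zero component of $B$ is
$B(H,H)=\tr A^2$. Finally,
\[ \dim\cP=\begin{cases}2^{[s/2]}(1+2^{-\rho})&\mbox{if $A^2\fa$ is isotropic,}\\
2^{[s/2]}&\mbox{otherwise.}\end{cases}\]
\end{theo}
\proof A non-null vector in $\ker A$ splits off. Conversely, suppose that
$\ker A$ is isotropic and $\fd_A=\fd_1\oplus\fd_2$ is a decomposition. Write
$\omega=\omega_1+\omega_2$ and $\alpha=\alpha'+\alpha''$ accordingly. Neither
summand is abelian, so $\omega_1,\omega_2\ne0$. But $\alpha\wedge\omega=0$
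gives $\alpha'\wedge\omega_2=\alpha''\wedge\omega_1=0$. This forces
$\alpha=0$, a contradiction.

The formula for $B$ is immediate. We have $\fd_A'=\RR\alpha\oplus A\fa$ and
$\sigma(x)=\frac12Ax\cdot\alpha$ for $x\in\fa$. So
$\sigma(\fd_A')=A^2\fa\cdot\alpha$, which is abelian because $\alpha^2=0$.
Moreover, $\psi\in\cP$ if and only if $A^2\fa$ annihilates $\alpha\cdot\psi$.
The map $\psi\mapsto\alpha\cdot\psi$ has kernel and image
$\Delta^{\RR\alpha}\cong\Delta(\fa)$. Now apply (\ref{Enull}) to
$A^2\fa\subset\fa$. \qed

\section{Indecomposable groups of index $p\le2$ or dimension $n\le6$}

Throughout this section $n\ge2$, $p\le q$, and either $p\le2$ or $n\le6$. Thus
$p\le2$ or $(p,q)=(3,3)$. The condition $p\le q$ can always be achieved by
changing the sign of the metric.

\begin{pr}\label{Pnonsolv}
The non-solvable indecomposable metric Lie algebras are those of Table 1. The
parameter $c$ is an invariant, up to complex conjugation in the case of
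$\fsl(2,\CC)$.
\end{pr}
\proof Let $\fd$ be simple. If it is a complex Lie algebra, its invariant
metrics are $\Real(cB_\CC)$ with $c\in\CC^*$. These have split signature, so
$\fd=\fsl(2,\CC)$. Its real automorphisms are linear or antilinear, which
determines $c$ up to conjugation. If $\fd$ is not complex, the metric is a
multiple of $B$, and $n\ne6$. Suppose that $\fd$ is non-compact, with Cartan
decomposition $\mathfrak k\oplus\mathfrak p$. Then $\dim\mathfrak k\le2$ or
$\dim\mathfrak p\le2$. As $\mathfrak k$ acts faithfully and irreducibly on
$\mathfrak p$, either case gives $\dim\mathfrak p\le 2$ and
$\mathfrak k\subset\fso(2)$. So $\fd=\fsl(2,\RR)$.

If $\fd$ is not simple, choose an ideal $\fj\ne0$ such that $\fh=\fd/\fj$ is
simple. Then $\fj^\perp\cong\fh^*$ is a minimal ideal. It meets $\fj$ by
indecomposability, so $\fj^\perp\subset\fj$. Hence $3\le\dim\fh\le p$. This
leaves only $n=6$, $\dim\fh=3$ and $\fj=\fj^\perp$. The ideal $\fj$ is abelian
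because $[\fj,\fj^\perp]=0$, and Levi's theorem gives $\fd\cong T^*\fh_c$.

As noted in \cite{BK}, $c$ is an invariant, since Levi subalgebras are
conjugate under inner automorphisms and these are isometries. Finally,
$T^*\fh_c$ is indecomposable: one of two summands would be solvable, and so
would lie in the isotropic radical $\fh^*$. \qed

Besides the algebras $\fd_A$ we need the following solvable examples. Consider
$\fz\oplus\fa\oplus\fz^*$, where $\fz$ and $\fz^*$ are isotropic and dual to
each other, and $\fa$ is Euclidean and orthogonal to both. Let
$\alpha_1,\dots,\alpha_k$ be a basis of $\fz$. For $k=2$ choose
$\lambda_1,\dots,\lambda_m\in\fz\setminus\{0\}$. Define brackets by
\begin{align*}
\osc_2(\ul):&\quad \omega=\textstyle\sum_j\lambda_j\wedge X_j\wedge Y_j
   &&(k=2,\ \dim\fa=2m),\\
\fd(\ul):&\quad \omega=\textstyle\sum_j\lambda_j\wedge X_j\wedge Y_j
   +\alpha_1\wedge\alpha_2\wedge y &&(k=2,\ \dim\fa=2m+1),\\
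N_1:&\quad \omega=\alpha_1\wedge\alpha_2\wedge\alpha_3 &&(k=3,\ \fa=0).
\end{align*}
Here the $X_j,Y_j$, together with $y$ in the second case, form an orthonormal
basis of $\fa$. The Jacobi identity is equivalent to
$\sum_i\iota_{e_i}\omega\wedge\iota_{e^i}\omega=0$. It holds because
$\iota_\alpha\omega=0$ for $\alpha\in\fz$, while contraction with each of
$X_j,Y_j,y$ gives a decomposable 2-form. These algebras are solvable, since
$\fd'\subset\fz^\perp$ and $[\fz^\perp,\fz^\perp]\subset\fz$. Their centre is
exactly $\fz$, provided that in the first case the $\lambda_j$ span $\fz$.

\begin{pr}\label{Psolv}
The solvable indecomposable metric Lie algebras are the following.
\begin{enumerate}
\item $\fd_A$ with $A$ invertible. The pair $(\fa,\RR A)$, up to isometry, is
a complete invariant.
\item $\osc_2(\ul)$, where the $\lambda_j$ do not lie in a union of two lines
through $0$, and $\fd(\ul)$, where $m\ge0$. The unordered family
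$(\pm\lambda_j)$ is a complete invariant, up to ${\rm GL}(\fz)$ for
$\osc_2(\ul)$ and up to maps of determinant $\pm1$ for $\fd(\ul)$.
\item $N_1$.
\end{enumerate}
\end{pr}
\proof The centre $\fz=(\fd')^\perp$ is non-zero and isotropic. Let $k$ be its
dimension. The nilpotent algebra $\fd'/\fz$ has signature $(p-k,q-k)$, so it
is abelian by Lemma \ref{Lnil}. Thus $\fd$ acts on it through a representation
$U$ of the abelian algebra $\fd/\fd'$.

Choose a basis $\alpha_1,\dots,\alpha_k$ of $\fz$ and dual vectors
$H_1,\dots,H_k$ spanning an isotropic subspace. Let $\fa\cong\fd'/\fz$ be the
orthogonal complement of all these vectors. Then $\omega$ vanishes if one
argument is in $\fz$ or if all three are in $\fa$. Also
$\omega(H_i,x,x')=\la U(H_i)x,x'\ra$ for $x,x'\in\fa$.

{\em The case $k=1$.} Here $\fd=\fd_A$ with $A=U(H_1)$, and $\ker A=0$ since
the centre is a line. The pair $(\fa,\RR A)=(\fd'/\fz,U(\fd))$ is intrinsic.
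Rescaling $H_1$ rescales $A$.

{\em The case $k=3$.} Here $\fa=0$, and rescaling $\alpha_1$ gives $N_1$.

{\em The case $k=2$.} Every 3-form on a four-dimensional space has a kernel,
whereas $\omega$ has none on $\fd/\fz$. So $n\ne6$, and hence $p=2$ and $\fa$
is Euclidean. The commuting antisymmetric maps $U(H)$ split $\fa$ orthogonally
into their common kernel $\fa_0$ and planes with orthonormal bases $X_j,Y_j$,
where
\[ U(H)X_j=\la\lambda_j,H\ra Y_j,\qquad\lambda_j\in\fz\setminus\{0\}.\]
Choose the basis of $\fz$ so that $\la\lambda_j,H_1\ra\ne0$ for all $j$. Then
the image of $U(H_1)$ is the sum of these planes.

The only remaining component of $\omega$ is $\omega(H_1,H_2,x)=\la y,x\ra$,
where $y$ is the class of $[H_1,H_2]$ in $\fd'/\fz$. Adding $x\in\fa$ to $H_2$
adds $U(H_1)x$ to $y$. So we may assume $y\in\fa_0$. (Afterwards we add a
central vector to $H_2$ to restore isotropy, and we redefine $\fa$; this
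changes neither $U$ nor $y$ on $\fd'/\fz$.) Vectors of $\fa_0$ orthogonal to
$y$ are now central, so $\fa_0=\RR y$. If $y=0$ we obtain $\osc_2(\ul)$, and
the $\lambda_j$ span $\fz$ because no non-zero combination of $H_1,H_2$ is
central. If $y\ne0$, rescaling $H_2$ makes it a unit vector, and we obtain
$\fd(\ul)$.

The $\pm i\lambda_j$ are the non-zero weights of $U$, so they are intrinsic.
For $\fd(\ul)$ so is $\pm\alpha_1\wedge\alpha_2$, because the
$\fa_0$-component of $[u,v]$ has length $|(\alpha_1\wedge\alpha_2)(u,v)|$.
Conversely, a linear map of $\fz$ which respects these data extends to an
isometry which respects $\omega$. Signs are absorbed by the $X_j$ and by $y$.

{\em Indecomposability.} If one of these algebras decomposes, both summands
have a non-zero isotropic centre, and so have dimension at least four. This
excludes $k=1$ and $N_1$. For $k=2$ both summands are Lorentzian with
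one-dimensional centre. By the case $k=1$ they have even dimension, and the
$\lambda_j$ lie on their two centres. Conversely, suppose that the $\lambda_j$
span $\fz$ and lie on two lines. Taking $\alpha_1,\alpha_2$ on these lines
splits the 3-form of $\osc_2(\ul)$, and hence the algebra. \qed

It remains to put the invertible maps $A$ into normal form. Let
\[ e=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
L_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\]
and put $A_\ul=\lambda_1e\oplus\dots\oplus\lambda_me$ for real numbers
$0<\lambda_1\le\dots\le\lambda_m$.

\begin{lm}\label{Lforms}
Up to isometry and a non-zero factor, an invertible $A\in\fso(\fa)$ is exactly
one of the following.
\begin{enumerate}
\item For Euclidean $\fa$: $A_\ul$ with $\lambda_1=1$.
\item For Lorentzian $\fa$: $L_2\oplus A_\ul$ with $m\ge0$.
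\item For signature $(2,2)$, where $\fa$ is the space of real $2\times2$
matrices with quadratic form $\det$: the map $X\mapsto aX-Xb$, where $(a,b)$ is
\begin{gather*}
N_2:\ (h,te),\ t>0;\qquad N_3:\ (e,\pm\nu);\qquad N_4:\ (e,te),\ |t|<1;\\
N_5:\ (h,\nu);\qquad N_6:\ (h,th),\ 0\le t<1 .
\end{gather*}
\end{enumerate}
\end{lm}
\proof Part 1 is the spectral theorem. In part 2, $A$ is the product of the
inverse Gram matrix and an invertible skew matrix. So $\dim\fa$ is even and
$\det A<0$, and $A$ has a positive and a negative eigenvalue. The two
eigenvectors are null and span a Lorentzian plane, on which $A$ is a multiple
of $L_2$. The complement is Euclidean. The spectrum determines $\ul$.

For part 3 we use $\fso(2,2)=\fsl(2,\RR)\oplus\fsl(2,\RR)$. The eigenvalues of
$A$ are $\pm\sqrt{-\det a}\pm\sqrt{-\det b}$, so $A$ is invertible if and only
if $\det a\ne\det b$. The group ${\rm O}(2,2)$ is generated by the maps
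$X\mapsto g_1Xg_2^{-1}$ with $\det g_1=\det g_2\ne0$ and by the adjugate,
which interchanges $a$ and $b$. The ${\rm SL}(2,\RR)$-orbits in $\fsl(2,\RR)$
are represented by $0$, $\pm\nu$, $th$ $(t>0)$ and $te$ $(t\ne0)$.
Conjugation by a matrix of negative determinant acts on them as $-1$. So we
have to list the unordered pairs of orbits with different determinants, up to
a common factor.

If a multiple of $h$ occurs, scale the largest one to $h$. The factor $-1$
remains available, and we get $N_2$, $N_5$ or $N_6$. Otherwise scale the
multiple of $e$ of largest absolute value to $e$. This gives $N_3$ or $N_4$.
\qed

\begin{theo}\label{Tmain}
Tables 1 and 2 list the Lie algebras of all indecomposable simply connected
groups with a biinvariant metric such that $n\ge2$, $p\le q$, and $p\le2$ or
$n\le6$. The only isomorphisms between them are those described in
Propositions \ref{Pnonsolv} and \ref{Psolv}. Their holonomy algebras, their
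Ricci tensors $-\frac14B$ and their numbers of parallel spinors are as stated
there. In particular, $\dim\cP$ is $0$ for the simple groups, $3$ for $L_3$,
and $2^{[n/2]-r}$ for all others. All non-simple ones satisfy $\Ric^2=0$ and
are scalar flat.
\end{theo}
\proof The lists come from Propositions \ref{Pnonsolv} and \ref{Psolv} and
Lemma \ref{Lforms}. For simple $\fd$ we have $\fn^\perp=\fd$, so $\cP=0$ by
Theorem \ref{Tnil}, and the other entries follow from (\ref{Egeo}). The
cotangent algebras are covered by Theorem \ref{Tsimple}.

For solvable $\fd$, the holonomy algebra is $\ad\fd'\cong\fd'/\fz$, which is
abelian of dimension $n-2k$. With respect to $\fz\subset\fd'\subset\fd$, the
map $\ad u$ is block triangular with diagonal blocks $0,U(u),0$. So
$B(u,u)=\tr U(u)^2$, and $u\in\fn$ if and only if $U(u)$ is nilpotent. This
gives the columns for $B$ and $r$. If $r\ge1$, Corollary \ref{Ccount} gives
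$\dim\cP$.

Two algebras have $r=0$. The algebra $N_1$ has trivial holonomy, so
$\cP=\Delta$. The algebra $L_3$ equals $\fd_A$ with $\alpha=\alpha_1$, $s=3$
and $A:H_2\mapsto y\mapsto-\alpha_2\mapsto0$. Theorem \ref{Tone} gives
$\dim\cP=2(1+\frac12)=3$. \qed

\begin{center}
{\bf Table 1: Non-solvable algebras. In each case $\hol(D)\cong\fd$.}\\[1ex]
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{|l|c|c|l|}\hline
$\fd$ and metric & $(p,q)$ & $\dim\cP$ & curvature\\ \hline\hline
compact simple, $-cB$, $c>0$ & $(0,n)$ & $0$ & Einstein, $\Ric\ne0$\\ \hline
$\fsl(2,\RR)$, $cB$, $c>0$ & $(1,2)$ & $0$ & Einstein, $\Ric\ne0$\\ \hline
$\fsl(2,\CC)$, $\Real(cB_\CC)$, $c\in\CC^*$ & $(3,3)$ & $0$ &
Einstein if and only if $c\in\RR$\\ \hline
$T^*\mathfrak{su}(2)_c$, $T^*\fsl(2,\RR)_c$, $c\in\RR$ & $(3,3)$ & $1$ &
$B=2B_\fh$ on $\fh$, $B(\fh^*,\fd)=0$\\ \hline
\end{tabular}
\end{center}

\begin{center}
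{\bf Table 2: Solvable algebras. In each case $B(\fd',\fd)=0$.}\\[1ex]
\renewcommand{\arraystretch}{1.3}\footnotesize
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\fd$ & $(p,q)$ & $r$ & $\dim\cP$ & $\hol(D)$ & $B(H,H)$\\ \hline\hline
$\osc(\ul)=\fd_{A_\ul}$, $\lambda_1=1$ & $(1,2m+1)$ & $1$ & $2^m$ &
$\RR^{2m}$ & $-2\sum\lambda_j^2$\\ \hline
$L_{2,\ul}=\fd_{L_2\oplus A_\ul}$, $m\ge0$ & $(2,2m+2)$ & $1$ & $2^{m+1}$ &
$\RR^{2m+2}$ & $2-2\sum\lambda_j^2$\\ \hline
$L_3=\fd(\ul)$, $m=0$ & $(2,3)$ & $0$ & $3$ & $\RR$ & $0$\\ \hline
$L_{3,\ul}=\fd(\ul)$, $\ul$ spans a line & $(2,2m+3)$ & $1$ & $2^{m+1}$ &
$\RR^{2m+1}$ & $-2\sum\la\lambda_j,H\ra^2$\\ \hline
$\fd(\ul)$, $\ul$ spans $\fz$ & $(2,2m+3)$ & $2$ & $2^m$ &
$\RR^{2m+1}$ & $-2\sum\la\lambda_j,H\ra^2$\\ \hline
$\osc_2(\ul)$, $\ul$ not on two lines & $(2,2m+2)$ & $2$ & $2^m$ &
$\RR^{2m}$ & $-2\sum\la\lambda_j,H\ra^2$\\ \hline
$N_1$ & $(3,3)$ & $0$ & $8$ & $0$ & $0$\\ \hline
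$\fd_A$, $A$ of type $N_2,\dots,N_6$ & $(3,3)$ & $1$ & $4$ & $\RR^4$ &
$-4(\det a+\det b)$\\ \hline
\end{tabular}
\end{center}

For $\fd_A$ the vector $H$ is the generator of Section 5, and otherwise it is
any element of $\fz^*$. In the last row, $\Ric=0$ only for $N_2$ with $t=1$.

\begin{re}{\rm
The theorem also settles the decomposable groups. Curvature and holonomy are
direct sums. As a module for the two spin algebras,
$\Delta(\fd_1\oplus\fd_2)$ consists of one or two copies of
$\Delta(\fd_1)\otimes\Delta(\fd_2)$. Hence $\dim\cP/\dim\Delta$ is
multiplicative, and it equals $1$ for an abelian factor.}
\end{re}

\begin{re}{\rm
The groups ${\rm Osc}(A_0,U_1)$ and $D(A_0,U_1)$ of \cite{BK} correspond to
$\osc_2(\ul)$ and to $\fd(\ul)$ with $r=2$, by $A_0=U(H_1)$ and $U_1=U(H_2)$.
The first family requires $m\ge3$. Our other names follow \cite{BK}, although
$N_4$ and $N_6$ are parametrized differently. All numbers of parallel spinors
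agree with the tables there. Three details differ from the arXiv version.
Its Table 6 omits the metrics on $\fsl(2,\CC)$ with non-real $c$. Its values
of $\Ric(H,H)$ differ from ours by constant factors. Its Proposition 7.3 must
be read as a statement about $D(A_0,U_1)$, since $L_3$ and $L_{3,\ul}$ also
have odd dimension and a two-dimensional centre.}
\end{re}

\section{Solvable Lie groups with maximal isotropic centre}

We return to arbitrary signature. Let $\fd$ be solvable, and suppose that its
centre contains an isotropic subspace $\fj$ of dimension $p$. Then
$\fa=\fj^\perp/\fj$ is Euclidean. Let $U:\fd\to\fso(\fa)$ be the induced
representation.

\begin{theo}\label{Tmax}
If $U(H)$ is invertible for some $H\in\fd$, then
\[ \dim\cP=2^{[n/2]-\dim U(\fd)},\qquad B(u,v)=\tr\big(U(u)U(v)\big),\]
and the holonomy algebra is abelian of dimension $\dim\fa$.
\end{theo}
\proof We have $\fd'\subset\fj^\perp$, so $\fd$ acts trivially on $\fj$ and on
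$\fd/\fj^\perp$. This gives the formula for $B$. It also gives $\fn=\ker U$,
because a nilpotent element of $\fso(\fa)$ is zero. Hence $r=\dim U(\fd)$ and
$\omega(\fn,\fj^\perp,\fj^\perp)=0$. For $x\in\fj^\perp$ and $u,v\in\fn$, the
invariance of $\omega$ now yields
\[ \omega([H,x],u,v)=-\omega(x,[H,u],v)-\omega(x,u,[H,v])=0 .\]
As $\fj^\perp=\fj+[H,\fj^\perp]$, it follows that
$\omega(\fj^\perp,\fn,\fn)=0$, and Corollary \ref{Ccount} applies.

Finally, $\fj^\perp=\fj+\fd'\subset\fn$, so $[\fj^\perp,\fj^\perp]\subset\fj$.
Also $\fz\cap\fj^\perp=\fj$, since $U(H)$ is invertible. Thus
$\hol(D)=\ad\fj^\perp\cong\fj^\perp/\fj$ is abelian. \qed

\begin{re}{\rm
Theorem 9.1 of \cite{BK} concerns $m$-fold double extensions of a Euclidean
abelian algebra $\fg_0$. By their construction, $\fj=\Span\{\alpha_1,\dots,
\alpha_m\}$ is central, $\fa=\fg_0$, and the added generators act on $\fg_0$
by commuting maps $U_0,\dots,U_{m-1}$ with $U_0$ invertible. So Theorem
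\ref{Tmax} gives $2^{K+\frac12\dim\fg_0}$ parallel spinors, where
$K=m-\dim\Span\{U_0,\dots,U_{m-1}\}$. This is the number found there.}
\end{re}

\end{document}
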